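# A short proof of Baudoin's Weitzenböck and derivative formulas, via the wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Baudoin's Bochner–Weitzenböck formula and his stochastic representation of $dP_tf$ on sub-Riemannian manifolds with transverse symmetries. The earlier proofs of the representation first need a global estimate on the vertical derivatives of $P_tf$. We remove this step. Solutions of the wave equation keep compact support, the differential of a wave is a wave, and the heat flow is a Gaussian average of waves.

## 1. Introduction

### Setting

Let $(M,g)$ be a connected Riemannian manifold with volume $\mu$ and an orthogonal splitting $TM=\mathcal H\oplus\mathcal V$, where $\mathcal H$ is bracket generating. Let $X_i$ and $Z_m$ be local orthonormal frames of $\mathcal H$ and $\mathcal V$, with dual forms $\theta_i$ and $\nu_m$. A subscript $i$ on an operator stands for $X_i$.

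Let $\nabla$ be a connection, with torsion $T$ and curvature $R$, such that:

- **(G)** $\nabla$ preserves $g$, $\mathcal H$ and $\mathcal V$; $T$ takes values in $\mathcal V$; and $T(\mathcal H,\mathcal V)=0$.
- **(YM)** $\sum_i(\nabla_iT)(X_i,U)=0$ for horizontal $U$. For vertical $U$ this follows from (G).

The canonical connection of a sub-Riemannian manifold with transverse symmetries satisfies (G). By definition it is metric, the Killing fields spanning $\mathcal V$ are parallel, $T(\mathcal H,\mathcal H)\subset\mathcal V$, and $T(\mathcal H,\mathcal V)=0$. For two of these Killing fields, $T(Z,Z')=-[Z,Z']$ is vertical. Condition (YM) is the Yang–Mills hypothesis of [B]. So our setting contains that of [B].

Fix $\varepsilon>0$. One-forms carry the norm that [B] denotes by $\|\cdot\|_{2\varepsilon}$:
$$|\eta|^2=\sum_i\eta(X_i)^2+2\varepsilon\sum_m\eta(Z_m)^2 .$$
Put $Lf=\operatorname{div}\nabla_{\mathcal H}f$ on functions and $L\eta=\sum_i\nabla^2_{X_i,X_i}\eta$ on one-forms. Define skew maps $J_m$ of $\mathcal H$ by $g(J_mX,Y)=g(Z_m,T(X,Y))$. For a one-form $\eta$, a two-form $\omega$ and a horizontal vector $X$, set
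$$\mathfrak J\eta=\sum_i(\nabla_i\eta)(T(X_i,\cdot)),\qquad \mathcal T\omega=\frac12\sum_{i,m}\omega(X_i,J_mX_i)\,\nu_m,$$
$$\mathfrak T_X\eta=-\eta(T(X,\cdot))+\frac1{2\varepsilon}\sum_m\eta(J_mX)\,\nu_m .$$
Define symmetric endomorphisms of $T^*M$ by
$$\langle J^*J\eta,\eta\rangle=\sum_{i,m}\eta(J_mX_i)^2,\qquad \langle\mathfrak{Ric}\,\eta,\eta\rangle=\sum_{i,j}\mathrm{Ricci}^\nabla(X_i,X_j)\,\eta(X_i)\eta(X_j).$$
These are Baudoin's objects. In his notation $T(X_i,X_j)=-\sum\gamma_{ij}^mZ_m$, so that $\mathfrak J\eta=\sum\gamma_{ij}^mX_j(\eta(Z_m))\theta_i$ and $\mathcal T(\theta_i\wedge\theta_j)=-\sum\gamma^m_{ij}\nu_m$. Finally, put
$$\square_\varepsilon=L+2\mathfrak J-\mathfrak{Ric}-\frac1\varepsilon\mathcal T d,\qquad D_X=\nabla_X-\mathfrak T_X,\qquad \mathcal R=\mathfrak{Ric}-\frac1{2\varepsilon}J^*J .$$

### The theorem

The main result of [B] has a geometric half and a probabilistic half. We prove both. Numbers refer to the arXiv version.

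**Theorem A** ([B, Theorem 3.3, Propositions 3.1 and 4.1]). *For all smooth functions $f$ and one-forms $\eta$,*
$$dLf=\square_\varepsilon df,\tag{A1}$$
$$\square_\varepsilon=\sum_i\big(D_i^2-D_{\nabla_iX_i}\big)-\mathcal R=-D^*D-\mathcal R,\tag{A2}$$
$$\tfrac12L|\eta|^2-\langle\square_\varepsilon\eta,\eta\rangle=\sum_i|D_i\eta|^2+\langle\mathcal R\eta,\eta\rangle.\tag{A3}$$

Let $x_t$ be the diffusion generated by $\frac12L$, with lifetime $\zeta$. Define $\tau^\varepsilon_t:T^*_{x_t}M\to T^*_{x_0}M$ by $\tau_0^\varepsilon=\mathrm{Id}$ and, for all smooth $\eta$,
$$d[\tau^\varepsilon_t\eta(x_t)]=\tau_t^\varepsilon\big(D_{\circ dx_t}\eta-\tfrac12\mathcal R\eta\,dt\big)(x_t).\tag{1}$$

**Theorem B** ([B, Lemmas 4.3–4.4, Theorem 4.6, Corollaries 4.7–4.8]). *Suppose that the sub-Riemannian distance is complete and that $\mathcal R\ge-c$ for a constant $c\geq0$. Then $L$ and $\square_\varepsilon$ are essentially self-adjoint on $C_c^\infty$, and $\zeta=\infty$ almost surely from every starting point. Put $P_t=e^{tL/2}$ and $Q^\varepsilon_t=e^{t\square_\varepsilon/2}$. For smooth compactly supported $f$ and $\eta$, every $t\ge0$ and every $x\in M$,*
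$$Q_t^\varepsilon\eta(x)=\mathbb E_x[\tau_t^\varepsilon\eta(x_t)],\qquad dP_tf(x)=Q^\varepsilon_tdf(x)=\mathbb E_x[\tau^\varepsilon_tdf(x_t)],$$
$$|dP_tf|(x)\le e^{ct/2}P_t|df|(x).$$

Baudoin's hypotheses $\mathfrak{Ric}\ge-K$ and $J^*J\le\kappa$ give $c=K+\kappa/(2\varepsilon)$, which is his constant.

### Earlier proofs

Baudoin [B] proves Theorem A by computing with structure functions in normal frames. Baudoin, Kim and Wang [BKW] extend this computation to totally geodesic foliations. The shortest route I know uses the Weitzenböck formula for adjoint connections, due to Elworthy, Le Jan and Li [ELL] and given a short proof by Grong and Thalmaier [GT]. One then computes the Ricci curvature of a second, $\varepsilon$-dependent connection; see [BFG].

The main difficulty in Theorem B is the identity $dP_t=Q_t^\varepsilon d$ on a noncompact manifold. Both sides solve the same heat equation, but to apply uniqueness one needs $dP_tf\in L^2$. The spectral theorem controls only the horizontal part of $dP_tf$.

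Baudoin imports this estimate, and non-explosion, from Baudoin and Garofalo [BG]. The simplest self-contained argument I know is that of [BKW, §4] and [B2, §5], which [GT] extends beyond the Yang–Mills case. It obtains the estimate by introducing the Laplace–Beltrami operator $\Delta$ of a complete Riemannian metric, showing that $\Delta$ commutes with $L$, and promoting this to a commutation of semigroups. The recent work [BY] obtains non-explosion and quadratic gradient bounds for more general foliations from curvature-dimension inequalities.

### What is new

The contribution is the proof.

1. **The global vertical estimate is no longer needed.** One horizontal energy inequality (Lemma 2) yields $dP_t=Q_t^\varepsilon d$ and the essential self-adjointness of both operators, in a few lines each. It replaces the separate self-adjointness argument, the operator $\Delta$, both commutation steps, and the $L^2$ bound. Killing flows and Riemannian completeness are not used either.
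2. **Formula (A2) is the expansion of one square.** We write $D=\nabla+S-S^*$ with $S_X^2=0$. No structure functions, normal frames or second curvature tensor appear.

The tools are classical. The wave method for self-adjointness is Chernoff's [Ch], and for averaging waves see [CGT]. Subelliptic finite propagation is due to Melrose [M]; see also [CM]. We prove it with an exponential weight in the manner of Gaffney and Davies. I have not found the wave method applied to Theorem B before. The remaining steps are the usual Ricci identity computation (compare [GT]), a standard core argument for the Feynman–Kac formula, and Bakry's non-explosion argument [Ba]. All are written out.

### Background facts

Besides textbook geometry, spectral theory and Itô calculus, we use three scalar facts. They involve no curvature, and the earlier proofs rely on them too.

**(H) Hörmander's theorem** [H]. Let $P=\sum_{k\ge1} Y_k^2+Y_0$, where the smooth vector fields $Y_k$, $k\ge1$, are bracket generating. Each point has a neighbourhood and a $\delta>0$ such that, there, $v,Pv\in H^r_{\rm loc}$ implies $v\in H^{r+\delta}_{\rm loc}$ for every $r$.

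**(K) Heat kernel** (see [BN, §1]). The diffusion $x_t$ has a symmetric transition density with respect to $\mu$. In particular, $f\mapsto\mathbb E_\cdot[f(x_t);t<\zeta]$ is a contraction of $L^1$ and of $L^2$.

**(C) Cutoffs.** Suppose the sub-Riemannian distance is complete. For each compact set $C$ there are functions $h\in C_c^\infty(M;[0,1])$ with $h=1$ on $C$ and $\|\nabla_{\mathcal H}h\|_\infty$ arbitrarily small.

To recall the construction in (C), closed balls are compact, so $\psi=(1-\operatorname{dist}(\cdot,C)/n)_+$ has compact support. It satisfies $|\nabla_{\mathcal H}\psi|\le1/n$ weakly. Friedrichs mollification [CM, §3.1] gives $\tilde\psi\in C_c^\infty$ with $|\tilde\psi-\psi|\le\frac14$ and $|\nabla_{\mathcal H}\tilde\psi|\le2/n$. Compose $\tilde\psi$ with a fixed smooth increasing function that is $0$ below $\frac14$ and $1$ above $\frac34$.

## 2. Proof of Theorem A

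**Green's identity.** Let $D$ be any metric connection, defined along $\mathcal H$, on a Euclidean vector bundle. Then $D^*D=-\sum_i(D_i^2+(\operatorname{div}X_i)D_i)$, and the product rule gives
$$\operatorname{div}\Big(\sum_i\langle D_iu,v\rangle X_i\Big)=\sum_i\langle D_iu,D_iv\rangle-\langle D^*Du,v\rangle.\tag{2}$$
For horizontal $Y$, (G) gives $\operatorname{div}Y=\operatorname{tr}(\nabla_\cdot Y+T(Y,\cdot))=\sum_jg(\nabla_jY,X_j)$. Hence $\sum_i(\operatorname{div}X_i)X_i=-\sum_i\nabla_iX_i$, and
$$-D^*D=\sum_i(D_i^2-D_{\nabla_iX_i}),\qquad Lf=\sum_i(\nabla_idf)(X_i).\tag{3}$$

**Proof of (A2) and (A3).** Put $S_X\eta=\eta(T(X,\cdot))$. By (G), $S_X^2=0$. Since $\langle S_X\alpha,\eta\rangle=\sum_m\alpha(Z_m)\eta(J_mX)$, the adjoint is
$$S_X^*\eta=\frac1{2\varepsilon}\sum_m\eta(J_mX)\nu_m .$$
Thus $D=\nabla+S-S^*$, so $D$ is metric. Directly from the definitions,
$$\sum_iS_i\nabla_i=\mathfrak J,\qquad \sum_iS_iS_i^*=\frac1{2\varepsilon}J^*J.$$
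We have $d\eta(X,Y)=(\nabla_X\eta)(Y)-(\nabla_Y\eta)(X)+(S_X\eta)(Y)$. As $J_m$ is skew, this gives $\sum_id\eta(X_i,J_mX_i)=\sum_i(2\nabla_i\eta+S_i\eta)(J_mX_i)$. In other words,
$$\sum_iS_i^*(2\nabla_i+S_i)=\frac1\varepsilon\mathcal Td .$$
Now expand the square. The term $\sum_i(\nabla_iS)_{X_i}$ vanishes by (YM), and so does its adjoint. What remains is
$$\begin{aligned}\sum_i(D_i^2-D_{\nabla_iX_i})&=L+2\sum_iS_i\nabla_i-\sum_iS_i^*(2\nabla_i+S_i)-\sum_iS_iS_i^*\\&=L+2\mathfrak J-\frac1\varepsilon\mathcal Td-\frac1{2\varepsilon}J^*J\;=\;\square_\varepsilon+\mathcal R .\end{aligned}$$
With (3), this is (A2). Then (A3) is (2) with $u=v=\eta$.

**Proof of (A1).** By the first Bianchi identity, the cyclic sum of $R(U,V)Y$ equals that of $(\nabla_UT)(V,Y)+T(T(U,V),Y)$, which is vertical. So the tensor $g(R(U,V)Y,Y'_{\mathcal H})$ is skew in $(U,V)$, skew in $(Y,Y')$, and has zero cyclic sum in $(U,V,Y)$. As in Riemannian geometry, it is then symmetric under exchange of the two pairs. It therefore vanishes when any argument is vertical, and its Ricci contraction is symmetric. Consequently
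$$\sum_i\eta(R(U,X_i)X_i)=(\mathfrak{Ric}\,\eta)(U)\qquad\text{for all }U\in TM.$$

Write $f_{UV}=(\nabla_Udf)(V)$ and $f_{UVY}=(\nabla^2_{U,V}df)(Y)$. The Ricci identity, and the covariant derivative of the identity $f_{UV}=f_{VU}+df(T(V,U))$, give respectively
$$f_{Uii}=f_{iUi}+f_{T(X_i,U),\,i}-df(R(U,X_i)X_i),$$
$$f_{iUi}=f_{iiU}+f_{i,\,T(X_i,U)}+df((\nabla_iT)(X_i,U)).$$
The two second-order terms are equal because $T(\mathcal H,\mathcal V)=0$. Also $U(Lf)=\sum_if_{Uii}$, by (3) and because $\sum_iX_i\otimes X_i$ is parallel. Add the two lines, sum over $i$ and use (YM):
$$dLf=(L+2\mathfrak J-\mathfrak{Ric})\,df .$$
Since $d\,df=0$, the right side is $\square_\varepsilon df$. ∎

## 3. Waves

From now on the sub-Riemannian distance is complete. In this section and the next, $E$ is any Euclidean vector bundle with a metric connection $D$ along $\mathcal H$, and
$$A=D^*D+W,$$
where $W\geq0$ is a smooth field of symmetric endomorphisms. We also write $A$ for the Friedrichs extension of this operator from $C_c^\infty(E)$.

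We first record that Hörmander's theorem applies to sections.

**Lemma 1.** *The Fréchet space $\mathcal D=\bigcap_k\operatorname{Dom}(A^k)$ embeds continuously in $C^\infty(E)$.*

*Proof.* In a local trivialization put $\hat u(x,\xi)=\xi\cdot u(x)$. Multiplying $u$ by a matrix $B(x)$ corresponds to applying the vector field $(B^{\mathsf T}\xi)\cdot\partial_\xi$ to $\hat u$. So $D_i$ corresponds to a vector field $Y_i$ that projects to $X_i$. As $\hat u$ is linear in $\xi$,
$$-\widehat{Au}=\Big(\sum_iY_i^2+\sum_a\partial_{\xi_a}^2+Y_0\Big)\hat u$$
for some vector field $Y_0$. The fields $Y_i,\partial_{\xi_a}$ are bracket generating. Since $A\mathcal D\subset\mathcal D\subset L^2$, iterating (H) shows that every $u\in\mathcal D$ is smooth. Continuity follows from the closed graph theorem. ∎

A **wave** is a family of sections $w_s(x)$, smooth in $(s,x)\in\mathbb R\times M$, such that
$$\ddot w=-Aw,\qquad \dot w_0=0,$$
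and whose supports stay in a compact set when $s$ stays bounded.

**Lemma 2.** *For each $u\in C_c^\infty(E)$ there is exactly one wave with $w_0=u$, namely $w_s=\cos(s\sqrt A)u$.*

*Proof.* For a smooth solution of $\ddot w=-Aw$, put
$$\rho=|\dot w|^2+\sum_i|D_iw|^2+\langle Ww,w\rangle,\qquad j=\sum_i\langle D_iw,\dot w\rangle X_i .$$
By (2) and the Cauchy–Schwarz inequality,
$$\dot\rho=2\operatorname{div}j,\qquad 2|j|\le\rho.\tag{4}$$
So a wave has constant energy $\int\rho\,d\mu$. Applied to the difference of two waves, this gives uniqueness.

Now let $w_s=\cos(s\sqrt A)u$. By the spectral theorem $s\mapsto w_s$ is smooth into $\mathcal D$. By Lemma 1 it is a smooth solution, and it has the required initial data. Its energy is the constant
$$\int\rho_s\,d\mu=\|\dot w_s\|_2^2+\|\sqrt Aw_s\|_2^2=\|\sqrt Au\|_2^2=:\mathcal E.$$

It remains to bound the support. Fix $b>0$. By (C), choose $h$ equal to $1$ on $\operatorname{supp}u$ with $|\nabla_{\mathcal H}h|\le1/(2b)$. For $a>0$ put
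$$I(s)=\int e^{-ah}\rho_s\,d\mu=\mathcal E+\int(e^{-ah}-1)\rho_s\,d\mu .$$
The last integrand is supported in the compact set $\operatorname{supp}h$, so we may differentiate and integrate by parts. By (4),
$$|I'(s)|=\Big|2a\int e^{-ah}g(\nabla_{\mathcal H}h,j)\,d\mu\Big|\le\frac a{2b}\,I(s).$$
Since $I(0)=e^{-a}\mathcal E$, Gronwall's lemma gives, for $|s|\le b$,
$$\int_{\{h=0\}}\rho_s\,d\mu\le I(s)\le e^{-a/2}\mathcal E .$$
Let $a\to\infty$. Outside $\operatorname{supp}h$ we get $\dot w_s=0$, and hence $w_s=0$, for $|s|\le b$. ∎

**Proposition 3.**

1. *$A$ is essentially self-adjoint on $C_c^\infty(E)$.*
2. *Let $A_0,A_1$ be two such operators, on bundles $E_0,E_1$. Let $\Phi$ be a differential operator with $\Phi A_0=A_1\Phi$. Then $\Phi e^{-tA_0/2}u=e^{-tA_1/2}\Phi u$ for all $u\in C_c^\infty(E_0)$.*

*Proof.* (1) As $A\geq0$, it suffices to show that $(1+A)C_c^\infty$ is dense in $L^2$. Let $v$ be orthogonal to it, and let $w$ be the wave starting at $u\in C_c^\infty$. Since $w_s\in C_c^\infty$, the function $\varphi(s)=(w_s,v)_{L^2}$ satisfies $\varphi''=-(Aw_s,v)_{L^2}=\varphi$. It is bounded on $\mathbb R$, so it vanishes. Thus $(u,v)_{L^2}=0$ for all $u$, and $v=0$.

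(2) If $w$ is the $A_0$-wave starting at $u$, then $\Phi w$ is an $A_1$-wave starting at $\Phi u$. By Lemma 2,
$$\Phi\cos(s\sqrt{A_0})u=\cos(s\sqrt{A_1})\Phi u .$$
For $t>0$, average this identity using
$$e^{-tA/2}u=\frac1{\sqrt{2\pi t}}\int_{\mathbb R}e^{-s^2/(2t)}\cos(s\sqrt A)u\,ds .$$
The integral converges in $\mathcal D$, because $\|A^k\cos(s\sqrt A)u\|_2\le\|A^ku\|_2$. By Lemma 1 it converges in $C^\infty$, so it commutes with $\Phi$. ∎

## 4. The Feynman–Kac formula

For $t<\zeta$, define $\tau_t:E_{x_t}\to E_{x_0}$ by (1), with $W$ in place of $\mathcal R$. In an orthonormal trivialization $D_Y=Y+\Gamma(Y)$ with $\Gamma$ skew, and (1) is the linear equation $d\tau=\tau(\Gamma(\circ dx_t)-\frac12W\,dt)$. Hence $d(\tau\tau^*)=-\tau W\tau^*dt$, and $\|\tau_t\|\le1$.

**Lemma 4.** *For $u\in C_c^\infty(E)$, $t\geq 0$ and every $x\in M$,*
$$e^{-tA/2}u(x)=\mathbb E_x[\tau_tu(x_t);\,t<\zeta].$$

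*Proof.* Call the right side $F_tu(x)$. By the Markov property, $F_t$ is a semigroup. By (K) and $\|\tau_t\|\le1$, it is a contraction of $L^2$.

Locally $dx_t=\sum_iX_i\circ dB^i_t+\frac12\sum_i(\operatorname{div}X_i)X_i\,dt$. Apply (1) to $u$, and to $D_iu$ to find the Itô correction:
$$d[\tau_tu(x_t)]=\sum_i\tau_t(D_iu)(x_t)\,dB_t^i-\tfrac12\tau_t(Au)(x_t)\,dt .$$
The integrands are bounded, because $u$ has compact support. Stop at the exit time from a relatively compact open set containing $x$ and $\operatorname{supp}u$; at that time $u(x_t)=0$. Take expectations and let the set increase to $M$:
$$F_tu=u-\frac12\int_0^tF_rAu\,dr .$$
So $F_t$ is strongly continuous on $L^2$, and its generator $G$ equals $-A/2$ on $C_c^\infty$. As $G$ is closed, Proposition 3(1) shows that $G$ extends $-A/2$. Since $1-G$ is injective and $1+A/2$ is surjective, $G=-A/2$.

Thus $F_tu$ agrees almost everywhere with $v=e^{-tA/2}u$. The section $v$ is continuous by Lemma 1, so $|v|\le\sup|u|$ everywhere. For $r>0$, (K) gives $F_rv=F_rF_tu=F_tF_ru$ at every point. As $r\downarrow0$, we have $F_rv\to v$ and $F_ru\to u$ pointwise and boundedly. Hence $v=F_tu$ at every point. ∎

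## 5. Proof of Theorem B

Take $A_0=c-L$ on functions and $A_1=c-\square_\varepsilon$ on one-forms. By (A2) these have the form of Section 3, with $W=c$ and $W=c+\mathcal R\ge0$. By (A1), $dA_0=A_1d$. Proposition 3 gives the essential self-adjointness of $L$ and $\square_\varepsilon$, and
$$dP_tf=Q_t^\varepsilon df .$$
The transports of Section 4 are $\tau_t=e^{-ct/2}$ for $A_0$ and $\tau_t=e^{-ct/2}\tau_t^\varepsilon$ for $A_1$. So $\|\tau^\varepsilon_t\|\le e^{ct/2}$, and Lemma 4 gives
$$P_tf(x)=\mathbb E_x[f(x_t);t<\zeta],\qquad Q_t^\varepsilon\eta(x)=\mathbb E_x[\tau_t^\varepsilon\eta(x_t);t<\zeta].$$
As usual, the first formula extends $P_t$ to bounded measurable functions. Taking $\eta=df$ gives
$$|dP_tf|\le e^{ct/2}P_t|df|.\tag{5}$$

It remains to prove that $\zeta=\infty$. Let $f\in C_c^\infty$, and let $h$ be a cutoff as in (C). By (5) and (K),
$$\Big|\int h\,(P_tf-f)\,d\mu\Big|=\frac12\Big|\int_0^t\!\!\int g(\nabla_{\mathcal H}h,\nabla_{\mathcal H}P_rf)\,d\mu\,dr\Big|\le\frac t2e^{ct/2}\|\nabla_{\mathcal H}h\|_\infty\|df\|_{L^1}.$$
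Let $h\to1$ pointwise with $\|\nabla_{\mathcal H}h\|_\infty\to0$. By symmetry of the kernel,
$$\int fP_t1\,d\mu=\int P_tf\,d\mu=\int f\,d\mu .$$
So $P_t1=1$ almost everywhere. For every $x$ and $r>0$, (K) now gives
$$\mathbb P_x(\zeta>t)\ge\mathbb P_x(\zeta>t+r)=P_r(P_t1)(x)=\mathbb P_x(\zeta>r).$$
The right side tends to $1$ as $r\downarrow0$. Hence $\zeta=\infty$ almost surely, and the restriction $t<\zeta$ can be dropped from the formulas above. ∎
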